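\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers

\newcommand{\CC}{{\mathbf C}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{def-lem}[subsection]{Lemma-Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\begin{document}

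\title[Point-line incidences over the $p$-adics]
{Point-line incidences over the $p$-adics are not real semi-algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incidence graphs of points and lines over
$\ZZ/p^k\ZZ$, for fixed $p$ and growing $k$, are not real
semi-algebraic of bounded complexity, whatever coordinates one gives
to their vertices, and that their sign-rank grows at least linearly
in $k$. The first statement holds in every o-minimal structure, with
a lower bound polynomial in $k$ for the number of conditions needed.
These graphs have monochromatic rectangles of constant measure for
every product measure and only $n^{O(n)}$ induced subgraphs on $n$
vertices, so that neither of the two usual obstructions applies to
them. They solve, in a strong form, the problem of Hatami, Hatami,
Pires, Tao and Zhao of finding explicit matrices with large
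monochromatic rectangles and unbounded sign-rank.
\end{abstract}

\maketitle

\section*{Introduction}

Over the reals, most families of bipartite graphs met in discrete
geometry are semi-algebraic. This means that there is one
semi-algebraic set $E\subset\RR^e\times\RR^d$ such that each graph of
the family is obtained by placing its two classes of vertices in
$\RR^e$ and in $\RR^d$ and reading off the edges from $E$. Let us
identify a bipartite graph with its matrix of zeros and ones. When $E$
is given by a single bilinear inequality one gets the families of
bounded sign-rank, that is, of bounded communication complexity in the
unbounded-error model \cite{PS}. Every semi-algebraic family has the
following form of the strong Erd\H{o}s--Hajnal property \cite{APPRS}:
\begin{quote}
(R) there is $c>0$ such that, for any probability measures on the rows
and on the columns of a matrix of the family, some monochromatic
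rectangle has product measure at least $c$.
\end{quote}
By Warren's bound on sign patterns \cite{Warren}, \cite{AFR}, it also
satisfies:
\begin{quote}
(C) the matrices of the family have altogether $n^{O(n)}$ different
submatrices of size $n\times n$.
\end{quote}
The usual way to show that a family is not semi-algebraic is to check
that one of these fails. For instance, the planes over finite fields
violate (R). Hatami, Hatami, Pires, Tao and Zhao \cite{HHPTZ} showed
that the other classical lower bounds for the sign-rank of explicit
matrices, namely the VC-dimension and Forster's bound \cite{Forster},
stay bounded as soon as (R) holds. They proved by counting that some
families with property (R) have unbounded sign-rank, and asked for an
explicit one; see \cite{HH} for a survey of the surrounding questions.

Property (R) is not special to semi-algebraic sets. It was extended to
o-minimal structures by Basu \cite{Basu}, and to distal structures,
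among which is $\QQ_p$, by Chernikov and Starchenko \cite{CS}. It is
then natural to ask whether the $p$-adics produce any new graphs. The
difficulty is that the placement of the vertices is arbitrary. It need
not be continuous, nor respect any algebraic operation, and its
dimension may be very large.

We show that the simplest non-linear example is already new. Let $I_k$
be the matrix of the relation
$$
y\equiv ax+b \pmod{p^k}
$$
between points $(x,y)$ and lines $(a,b)$. For fixed $p$, we prove that
the family $(I_k)_k$ is not semi-algebraic, and cannot be realized in
any o-minimal structure (Theorem \ref{main}), although it satisfies
both (R) and (C) (Proposition \ref{tame}). We also bound its sign-rank
from below (Theorem \ref{signrank}). For $p=2$ one obtains matrices of
size $N\times N$, with $N=4^k$, which satisfy (R) with $c=1/84$ and
have sign-rank at least $(\log_2N)/24$.

\subsection*{}
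Let us compare this with earlier work. The matrices of \cite{HHPTZ}
have sign-rank a power of their size, but are not explicit. Listing
all the candidates along a diagonal gives a family which is explicit
in name only, and for which (C) fails. Topological lower bounds for
sign-rank are developed in \cite{HHM} and \cite{FHV}, where they are
applied to partial matrices. The Hamming distance matrices, which
\cite{HHPTZ} conjectured to have unbounded sign-rank, turned out to
have bounded sign-rank \cite{GHIS}. Bun and Juvekar \cite{BJ} show
that a conjunction of two matrices of sign-rank $d$ may have sign-rank
exponential in $d$. Boolean combinations of boundedly many matrices of
bounded sign-rank are semi-algebraic, so constructions of this kind
cannot give Theorem \ref{main}. We know of no earlier explicit family
satisfying (R) and (C) which was proved not to be semi-algebraic.

In model theory, a related way of comparing structures is Walsberg's
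trace definability \cite{Walsberg}. There, a tuple is encoded one
coordinate at a time. For graphs the code of a point may be any
function of the pair $(x,y)$, and this makes lower bounds harder to
obtain. In particular a group law by itself gives no obstruction, see
Example \ref{exgroup}.

\subsection*{}
Here is the idea of the proof of Theorem \ref{main}. We only look at
pairs for which $y\equiv ax+b \pmod{p^{k-1}}$, so that just the last
digit is in question. Suppose that incidence is decided by a few
inequalities $w(\ell)<f(u(P),v(\ell))$, where $w(\ell)$ is the last
real coordinate given to the line $\ell$. We want to get rid of this
coordinate. Without it, one can still sort the points $P$ according to
the value of $f$. The points satisfying the inequality come last in
this ordering, so we nearly know which they are as soon as we know
their proportion.

Take this proportion on a segment of $\ell$, thickened by letting the
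last digit of $y$ vary. As a function of the length of the segment it
is a bounded martingale. Hence there are two lengths, far apart, at
which it is almost the same, and the proportion on a short segment can
be read off from the long one. Now the short segments and the long
segments, with slopes in a suitable ball, are the points and the lines
of a new plane over $\ZZ/p^{k'}\ZZ$. On this plane we have described
incidence, up to a small error, with one coordinate fewer. When no
coordinate is left, a second moment computation gives a contradiction.
What makes the argument work is that the thickening is an orbit of a
finite group. It is the same set whichever of its $p$ parallel
segments lies on $\ell$.

For sign-rank we use the same change of scale, but we eliminate
coordinates by taking convex combinations along the segments. Each
coordinate then costs a bounded number of digits on average, which
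gives the linear bound.

All this is done over any discrete valuation ring with finite residue
field. At the end of the paper we deduce that, over a non-trivially
valued field, approximate incidence is semi-algebraic if and only if
the residue characteristic is zero, see Proposition \ref{valued}.

\section{Terminology and a basic lemma}

\subsection{}
Fix a discrete valuation ring $\cO$ with uniformizer $\pi$, valuation
$\ord$ and fraction field $K$. We suppose that its residue field is
finite, with $q$ elements and of characteristic $p$. The main examples
are $\ZZ_p$ and $\FF_q[[t]]$. For $k\geq1$ put $\cO_k=\cO/\pi^k\cO$
and $Z_k=\pi^{k-1}\cO_k$. Thus $Z_k$ has $q$ elements and is contained
in every nonzero ideal of $\cO_k$.

Let $\cP_k$ and $\cL_k$ be two copies of $\cO_k^2$, whose elements we
call the \emph{points} and the \emph{lines} of level $k$. For
$P=(x,y)$ and $\ell=(a,b)$, put
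$$
\delta(P,\ell)=y-ax-b .
$$
The matrix $I_k$ has entry $1$ at $(P,\ell)$ if $\delta(P,\ell)=0$,
and entry $0$ otherwise. We also write $\ell$ for the set of points
incident to $\ell$. For $t\in\cO_k$ we write $P+t$ for $(x,y+t)$.

Call $(P,\ell)$ a \emph{near pair} if $\delta(P,\ell)\in Z_k$. Near
pairs correspond bijectively to triples
$(\ell,x,\delta)\in\cL_k\times\cO_k\times Z_k$. Random elements of a
finite set are always taken uniformly, and $\EE$ denotes expectation.

\subsection{}
Throughout, $M=(M,<,\dots)$ is a linearly ordered structure with a
weakly o-minimal theory \cite{MMS}, and definable means definable in
$M$ with parameters. The hypothesis says that, for each definable
family of subsets of $M$, there is a bound on the number of convex
components of its members. It holds in all o-minimal structures
\cite[Chapter 3]{vdD}, in particular in the real field, where the
definable sets are the semi-algebraic ones.

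\begin{definition}
Let $E\subset M^e\times M^d$. A matrix $F:X\times Y\to\{0,1\}$ is an
\emph{$E$-matrix} if there are maps $u:X\to M^e$ and $v:Y\to M^d$,
subject to no condition, such that
$$
F(P,\ell)=\one_E(u(P),v(\ell))\quad\text{for all }(P,\ell)\in X\times Y.
$$
A family of matrices is \emph{semi-algebraic} if all its members are
$E$-matrices for one real semi-algebraic set $E$. Boolean combinations
of matrices are taken entry by entry. The \emph{sign-rank} of $F$ is
the least rank of a real matrix which is positive where $F=1$ and
negative where $F=0$.
\end{definition}

This covers the usual notion of semi-algebraic graphs of bounded
description complexity, since the coefficients of the polynomials, and
the choice of a Boolean formula, can be added to the coordinates of
$u$.

\begin{example}\label{exgroup}
Let $A$ be a finite group, and let $\iota:A\to\ZZ$ be injective. The
relation $xy=b$ between rows $(x,y)\in A^2$ and columns $b\in A$ is
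given by the sign of $\frac12-(\iota(xy)-\iota(b))^2$, and so has
sign-rank at most $3$. The same holds for any equation in which the
row variables can be separated from the column variables.
\end{example}

The hypothesis on $M$ is used only through the following lemma.

\begin{lem}\label{cuts}
Let $d\geq1$ and let $E\subset M^e\times M^{d-1}\times M$ be
definable. Then there are a definable set $B\subset M^e\times M^{d-1}$
and definable families $D_1(u,v),\dots,D_n(u,v)$ of initial segments
of $M$ such that, for all $(u,v,w)$,
$$
\one_E(u,v,w)\equiv\one_B(u,v)+\#\{\nu\mid w\notin D_\nu(u,v)\}\pmod 2 .
$$
\end{lem}

\begin{proof}
For fixed $(u,v)$, cut $M$ into the maximal convex pieces on which
$\one_E(u,v,\cdot)$ is constant. There are at most $n+1$ pieces, for
some $n\geq1$ independent of $(u,v)$, and the values on them
alternate. Let $D_\nu(u,v)$ be the union of the first $\nu$ pieces, or
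$M$ if there are fewer. This family is definable, because $w$ lies
outside $D_\nu(u,v)$ if and only if there are $w_0<\dots<w_\nu\leq w$
along which the values alternate. Take for $B$ the set of $(u,v)$ such
that the value on $D_1(u,v)$ is $1$.
\end{proof}

\section{The main results}

\begin{theorem}[Main theorem]\label{main}
Let $E\subset M^e\times M^d$ be definable and put $c=16^{-d-1}$. Then,
for all large enough $k$, the matrix $I_k$ is not a Boolean
combination of $k^c$ or fewer $E$-matrices. In particular, no infinite
subfamily of $(I_k)_k$ is semi-algebraic.
\end{theorem}

\begin{example}\label{exreal}
Theorem \ref{main} fails for the rings $\RR[t]/(t^k)$, whose residue
field is infinite. Given finitely many points and lines, lift their
coordinates to polynomials. For a small enough real number $\tau>0$,
incidence is given by the sign of
$$
\tau^{2k-1}-\bigl(y(\tau)-a(\tau)x(\tau)-b(\tau)\bigr)^2 .
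$$
This has degree at most two in $(x(\tau),y(\tau))$. So the sign-rank
is at most $6$, whatever $k$ is.
\end{example}

For the induction we need a version of Theorem \ref{main} which allows
errors, and in which the Boolean function may depend on the line. Let
$\cE$ be a finite set of definable sets $E\subset M^{e(E)}\times M^d$,
with the same $d$. An \emph{$(m,\varepsilon)$-description of $I_k$ by
$\cE$} consists of a tuple $F=(F_1,\dots,F_m)$ of matrices on
$\cP_k\times\cL_k$, each an $E$-matrix for some $E\in\cE$, and of
functions $\Phi_\ell:\{0,1\}^m\to\{0,1\}$ for $\ell\in\cL_k$, such that
$$
\Phi_\ell(F(P,\ell))=I_k(P,\ell)
$$
for all near pairs except a proportion at most $\varepsilon$ of them.
We call the exceptions \emph{errors}. Note that one can always
increase $m$ by repeating a matrix.

\begin{theorem}[Main theorem: approximate version]\label{approx}
Put $C_0=2$ and $C_d=16C_{d-1}+4$. For each $\cE$ as above there is
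$m_0$ such that, whenever $m\geq m_0$ and $k\geq m^{C_d}$, there is no
$(m,m^{-C_d})$-description of $I_k$ by $\cE$.
\end{theorem}

For a single bilinear inequality we obtain a much better dependence on
the dimension.

\begin{theorem}[Sign-rank]\label{signrank}
For each $k\geq1$, the sign-rank of $I_k$ is at least
$$
\frac{k}{12(p-1)} .
$$
\end{theorem}

Neither theorem can be obtained from (R) or (C), by the next
proposition. Part a), without the value of the constant, is known from
\cite{CS} for $\QQ_p$; see \cite{BM} for valued fields with finite
residue field in general. We include a short direct proof.

\begin{prop}[Rectangles and submatrices]\label{tame}
\
\begin{itemize}
\item[a)] For all $k$ and all probability measures $\mu$ on $\cP_k$
and $\mu'$ on $\cL_k$, there is a rectangle $X\times Y$ on which $I_k$
is constant and such that
$$
\mu(X)\,\mu'(Y)\geq\frac1{12(q^2+q+1)} .
$$
\item[b)] When $k$, the points $P_1,\dots,P_n$ and the lines
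$\ell_1,\dots,\ell_n$ vary, the matrix $(I_k(P_i,\ell_j))_{i,j}$ takes
at most $\binom{6n^2+4n+1}{4n+1}$ values.
\end{itemize}
\end{prop}

\begin{remark}
The exponent $c$ in Theorem \ref{main} cannot exceed $1$ in general,
since $O(k)$ inequalities suffice to read all the digits of $P$ and of
$\ell$. We do not know the best exponent, nor whether the sign-rank of
$I_k$ is exponential in $k$.
\end{remark}

\section{Some results on segments and changes of scale}

The planes of lower level sit inside the plane of level $k$ in many
ways. Their points then correspond to segments.

\begin{def-lem}[Change of scale]\label{scale}
Write $k=i+k'+j$ with $i,j\geq0$ and $k'\geq1$. Fix a lift to $\cO_k$
of each element of $\cO_{k'}$, and denote it by the same letter. Let
$\omega=(x_0,a_0,b_0)\in\cO_k^3$. For $Q=(\xi,\eta)\in\cP_{k'}$,
$L=(\alpha,\beta)\in\cL_{k'}$ and $h\in\pi^{i+k'}\cO_k$, put
$x=x_0+\pi^i\xi+h$ and
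\begin{align*}
P_\omega(Q,h)&=(x,\ a_0x+b_0+\pi^{i+j}\eta)\in\cP_k,\\
\ell_\omega(L)&=(a_0+\pi^j\alpha,\ b_0-\pi^j\alpha x_0+\pi^{i+j}\beta)\in\cL_k .
\end{align*}
We call the set $\sigma_\omega(Q)$ of the $q^j$ points $P_\omega(Q,h)$
the \emph{segment} of $Q$. The following hold.
\begin{itemize}
\item[a)] One has
$\delta(P_\omega(Q,h),\ell_\omega(L))=\pi^{i+j}\delta(Q,L)$. Here
multiplication by $\pi^{i+j}$ is an injection $\cO_{k'}\to\cO_k$ which
sends $Z_{k'}$ onto $Z_k$.
\item[b)] One has $\sigma_\omega(Q+\pi^{k'-1})=\sigma_\omega(Q)+\pi^{k-1}$.
\item[c)] For fixed $Q$, $L$, $h$ and random $\omega$, the pair
$(\ell_\omega(L),x)$ is uniform in $\cL_k\times\cO_k$. If moreover
$(Q,L)$ is a random near pair, independent of $\omega$, then
$(P_\omega(Q,h),\ell_\omega(L))$ is a uniform near pair.
\end{itemize}
\end{def-lem}

\begin{proof}
The left hand side in a) equals
$\pi^{i+j}(\eta-\beta)-\pi^j\alpha(\pi^i\xi+h)$, and $\pi^jh=0$. Part
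b) is immediate. The map $\omega\mapsto(\ell_\omega(L),x)$ is a
bijection, since one recovers successively $x_0$, $a_0$ and $b_0$.
Together with a), this gives c).
\end{proof}

Call $\varphi:\cP_k\to\CC$ \emph{balanced} if
$\sum_{t\in Z_k}\varphi(P+t)=0$ for all $P$. The next lemma is the
usual orthogonality computation for sums along lines.

\begin{lem}[Sums along segments]\label{moment}
Let $\varphi$ be balanced and let $0\leq j\leq k$. Choose
independently a random line and a random coset of $\pi^{k-j}\cO_k$,
and let $\sigma$ be the set of points of the line whose first
coordinate lies in the coset. Then
$$
\EE\,\Bigl|\sum_{P\in\sigma}\varphi(P)\Bigr|^2=q^j\,\EE\,|\varphi|^2 .
$$
\end{lem}

\begin{proof}
On expanding the square, the left hand side becomes
$$
q^{2j}\,\EE\,\bigl[\varphi(x,y)\,\overline{\varphi(x+h,y+ah)}\bigr],
$$
with $x,y,a\in\cO_k$ and $h\in\pi^{k-j}\cO_k$ random and independent.
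For fixed $h\neq0$, the element $ah$ is uniform in the ideal $h\cO_k$,
which contains $Z_k$. So the average over $a$ vanishes. The remaining
case $h=0$ has probability $q^{-j}$.
\end{proof}

For $g:\cO_k\to\RR$ and $0\leq i\leq k$, write $g^{(i)}(x)$ for the
average of $g$ on $x+\pi^i\cO_k$. We choose the scales by the standard
energy increment argument.

\begin{lem}[Stable scales]\label{window}
Let $S$ be a finite set and let $g_{\ell,s}:\cO_k\to[0,1]$ be given
for $\ell\in\cL_k$ and $s\in S$. Let $J$ and $k'$ be positive integers
with $Jk'\leq k$. Then there is $i$ with $0\leq i\leq k-k'$ such that,
for random $(\ell,x)$,
$$
\EE\,\sum_{s\in S}\bigl|g_{\ell,s}^{(i+k')}(x)-g_{\ell,s}^{(i)}(x)\bigr|^2
\leq\frac{|S|}{J}.
$$
\end{lem}

\begin{proof}
The maps $g\mapsto g^{(i)}$ are the orthogonal projections onto an
increasing sequence of subspaces of $L^2(\cO_k)$. Hence
$$
\|g^{(i+k')}-g^{(i)}\|_2^2=\|g^{(i+k')}\|_2^2-\|g^{(i)}\|_2^2 .
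$$
The sum of the left hand sides of the lemma over
$i=0,k',\dots,(J-1)k'$ is therefore at most $|S|$.
\end{proof}

The rest of this section is needed only for Theorem \ref{signrank}.

\begin{definition}[Systems]\label{system}
Let $V$ be a finite-dimensional real vector space and let $\rho$ be a
linear map on $V$ with $\rho^p=1$ and without nonzero fixed vector. A
\emph{system of level $k$} is a nonempty set $G\subset\cP_k$, stable
under $P\mapsto P+\pi^{k-1}$, together with a map $u:G\to V$ such that
\begin{itemize}
\item[a)] $u(P+\pi^{k-1})=\rho\,u(P)$ for all $P\in G$;
\item[b)] $0\notin\conv u(G\cap\ell)$ for all $\ell\in\cL_k$.
\end{itemize}
Its \emph{weight} is $\theta\cdot16^{-\dim W}$, where
$\theta=|G|/|\cP_k|$ and $W$ is the linear span of $u(G)$.
\end{definition}

Since each point lies on a line, $u$ does not vanish. So the weight of
a system is at most $1/16$.

\begin{prop}[Increasing the weight]\label{weight}
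Given a system of level $k>6$, there is a system of level $k-6$, with
the same $V$ and $\rho$, whose weight is at least four times as large.
\end{prop}

\begin{proof}
Use \ref{scale} with $i=0$, $j=6$ and $k'=k-6$. Fix for the moment
$\omega$ and a $\rho$-stable subspace $W'$ of $W$. Let $G'$ be the set
of $Q\in\cP_{k'}$ such that $\conv u(G\cap\sigma_\omega(Q))$ meets
$W'$. By \ref{scale} b), translating $Q$ by $\pi^{k'-1}$ replaces this
convex hull by its image under $\rho$. The orbits of this translation
have exactly $p$ elements. We can thus choose
$$
u'(Q)\in W'\cap\conv u(G\cap\sigma_\omega(Q)),\qquad Q\in G',
$$
so that condition a) of \ref{system} holds. If $Q$ lies on $L$, then
$\sigma_\omega(Q)\subset\ell_\omega(L)$ by \ref{scale} a), so that
condition b) holds as well. Hence $(G',u')$ is a system as soon as
$G'$ is nonempty. It remains to choose $W'$ and $\omega$.

The space $W$ is $\rho$-stable. Write $W=W_1\oplus W_2$ with both
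summands $\rho$-stable and $W_1$ irreducible, and let $g$ be the
component of $u$ in $W_1$. If $p=2$ we identify $W_1$ with $\RR$, and
if $p$ is odd with $\CC$, in such a way that $\rho$ acts by a
primitive $p$-th root of unity. Let $\varphi$ be $g/|g|$ at the points
of $G$ where $g\neq0$, and zero at all other points. Then $\varphi$ is
balanced, and so is $\varphi^2$ if $p$ is odd.

Now let $\omega$ and $Q$ be random and independent. Then
$\sigma=\sigma_\omega(Q)$ is distributed as in Lemma \ref{moment}. Put
$N=|G\cap\sigma|$, so that $\EE N=q^6\theta$. Say that $\sigma$
\emph{fails} if $N>0$ and $0\notin\conv g(G\cap\sigma)$. We claim that
\begin{equation}\label{fail}
\EE\,[N^2\one_{\sigma\text{ fails}}]\leq\kappa\,\EE N,
\end{equation}
where $\kappa=1$ if $p=2$ and $\kappa=9$ if $p$ is odd. If $p=2$ and
$\sigma$ fails, then $N=|\sum_\sigma\varphi|$, and Lemma \ref{moment}
gives the claim. If $p$ is odd and $\sigma$ fails, there is a complex
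number $\zeta$ of modulus one such that
$t=\operatorname{Re}(\zeta\varphi)$ lies in $(0,1]$ on $G\cap\sigma$.
Since $\operatorname{Re}(\zeta^2\varphi^2)=2t^2-1\leq2t-1$ there, we
get
$$
N\leq2\,\Bigl|\sum_\sigma\varphi\Bigr|+\Bigl|\sum_\sigma\varphi^2\Bigr| .
$$
The claim follows from Lemma \ref{moment} and the triangle inequality
in $L^2$. Note that $q^6\geq32\kappa$ for every $p$. We distinguish
two cases.

\medskip
\textbf{Case 1. One has $\EE\,[N\one_{N<4\kappa}]\geq\frac12\EE N$.}
\medskip

Then $N>0$ with probability at least $q^6\theta/(8\kappa)\geq4\theta$.
Take $W'=W$. For some $\omega$ the density of $G'$ is at least
$4\theta$, and we are done.

\medskip
\textbf{Case 2. One has $\EE\,[N\one_{N\geq4\kappa}]>\frac12\EE N$.}
\medskip

By (\ref{fail}), the failing segments with $N\geq4\kappa$ contribute
at most $\frac14\EE N$ to this expectation. Hence the segments with
$0\in\conv g(G\cap\sigma)$ contribute at least $\frac14\EE N$. As
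$N\leq q^6$, they have probability at least $\theta/4$. Take $W'=W_2$.
For some $\omega$ the density of $G'$ is at least $\theta/4$. The
dimension has dropped, so the weight is multiplied by at least
$16/4$.
\end{proof}

\section{Proofs of the main results}

We prove Theorem \ref{approx} by induction on $d$, for all $\cE$ at
once.

\begin{proof}[Proof of Theorem \ref{approx} for $d=0$]
Suppose given an $(m,\varepsilon)$-description with
$\varepsilon=m^{-2}$ and $k\geq m^2$. Since $d=0$, the vector
$F(P,\ell)$ depends only on $P$. Its fibers form a partition of
$\cP_k$ into at most $2^m$ classes. For each class $A$, the function
$$
\varphi_A(P)=\one_A(P)-\frac1q\sum_{t\in Z_k}\one_A(P+t)
$$
is balanced and bounded by $1$. By Lemma \ref{moment} with $j=k$, the
absolute value of its average on a random line has expectation at most
$q^{-k/2}$.

Say that $\ell$ accepts $P$ if $\Phi_\ell(F(P,\ell))=1$. Let
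$\alpha(\ell)$ be the proportion of accepted points on $\ell$, and let
$\beta(\ell)$ be their proportion on $\ell+Z_k$. The difference
$\alpha(\ell)-\beta(\ell)$ is the sum, over the classes $A$ accepted
by $\ell$, of the average of $\varphi_A$ on $\ell$. On the other hand,
the bound on the errors gives $\EE\alpha\geq1-q\varepsilon$ and
$\EE\beta\leq1/q+\varepsilon$. Hence
$$
\frac12-\frac{q+1}{m^2}\leq\EE(\alpha-\beta)\leq2^mq^{-m^2/2},
$$
which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx} for $d\geq1$, using the case $d-1$]
Apply Lemma \ref{cuts} to each $E\in\cE$. This gives sets $B_E$ and
families $D_{E,\nu}$, for $1\leq\nu\leq n$. We may use the same $n$
for all $E$, by adding families which are constantly equal to $M$. Let
$\cE'$ consist of the sets $B_E$ and of the sets
$$
\{((u,u'),v)\in M^{2e(E)}\times M^{d-1}\mid
D_{E,\nu}(u,v)\subseteq D_{E,\nu}(u',v)\}.
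$$
The induction hypothesis applies to $\cE'$. Write $C=C_{d-1}$ and put
$$
k'=m^{8C},\qquad J=m^{8C+4},\qquad T=m^3,\qquad \gamma=\frac1{5qmn}.
$$
Suppose given an $(m,\varepsilon)$-description of $I_k$ by $\cE$, with
$\varepsilon=m^{-16C-4}$ and $k\geq m^{16C+4}=Jk'$. For $m$ large, in
terms of $\cE$ and $q$ only, we construct an
$(m^8,m^{-8C})$-description of $I_{k'}$ by $\cE'$. This contradicts
the induction hypothesis for $m^8$.

\medskip
\textbf{Step 1. The choice of scales.}
\medskip

For $1\leq r\leq m$, write
$F_r(P,\ell)=\one_{E_r}(u_r(P),v_r(\ell),w_r(\ell))$, with
$v_r(\ell)\in M^{d-1}$ and $w_r(\ell)\in M$. Let
$S=\{1,\dots,m\}\times\{1,\dots,n\}$. For $s=(r,\nu)\in S$ put
\begin{align*}
B_r(P,\ell)&=\one_{B_{E_r}}(u_r(P),v_r(\ell)),\\
D_s(P,\ell)&=D_{E_r,\nu}(u_r(P),v_r(\ell)),\\
A_s(\ell)&=\{P\in\cP_k\mid w_r(\ell)\in D_s(P,\ell)\}.
\end{align*}
By Lemma \ref{cuts}:
\begin{itemize}
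\item[($*$)] the vector $F(P,\ell)$ is determined by the values
$B_r(P,\ell)$ and by the set of $s$ such that $P\in A_s(\ell)$.
\end{itemize}
For $\ell=(a,b)$ and $x\in\cO_k$, let $g_{\ell,s}(x)$ be the
proportion of $t\in Z_k$ such that $(x,ax+b+t)\in A_s(\ell)$. Choose
$i$ by Lemma \ref{window} for these functions, and put $j=k-i-k'$.

\medskip
\textbf{Step 2. The new matrices.}
\medskip

Use the notation of \ref{scale}. Let $\omega\in\cO_k^3$ and
$h_1,\dots,h_T\in\pi^{i+k'}\cO_k$; they will be chosen in Step 3. For
$Q=(\xi,\eta)\in\cP_{k'}$ and $L\in\cL_{k'}$, write
$$
x_Q=x_0+\pi^i\xi,\qquad P_\tau(Q)=P_\omega(Q,h_\tau),\qquad
\ell=\ell_\omega(L).
$$
Let $F'(Q,L)$ be the list of the values $B_r(P_\tau(Q),\ell)$ and of
the truth values of the inclusions
$$
D_s(P_\tau(Q)+t,\ell)\subseteq D_s(P_{\tau'}(Q)+t',\ell),
$$
for all $r$, all $s\in S$, and all $(\tau,t)$ and $(\tau',t')$ in
$\Omega=\{1,\dots,T\}\times Z_k$. Each entry of this list is an
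$E'$-matrix for some $E'\in\cE'$, the map on the columns being
$L\mapsto v_r(\ell_\omega(L))$ for some $r$. The length of the list is
$mT+mnq^2T^2$, which is at most $m^8$ for large $m$.

\medskip
\textbf{Step 3. Most near pairs are good.}
\medskip

Call a near pair $(Q,L)$ of level $k'$ \emph{good} if the following
hold.
\begin{itemize}
\item[a)] For all $s\in S$, one has
$|g_{\ell,s}^{(i+k')}(x_Q)-g_{\ell,s}^{(i)}(x_Q)|\leq\gamma$.
\item[b)] For all $s\in S$, one has
$\bigl|\frac1T\sum_\tau g_{\ell,s}(x_Q+h_\tau)-g_{\ell,s}^{(i+k')}(x_Q)\bigr|\leq\gamma$.
\item[c)] None of the near pairs $(P_\tau(Q),\ell)$ is an error.
\end{itemize}
Let $\omega$, the $h_\tau$ and the near pair $(Q,L)$ be random and
independent. By \ref{scale} c), the pair $(\ell,x_Q)$ is uniform. So,
by the choice of $i$ and Markov's inequality, a) fails with
probability at most
$$
\frac{mn}{J\gamma^2}=25q^2n^3\,m^{-8C-1}.
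$$
For fixed $\omega$, $Q$, $L$ and $s$, the terms
$g_{\ell,s}(x_Q+h_\tau)$ are independent, lie in $[0,1]$ and have mean
$g_{\ell,s}^{(i+k')}(x_Q)$. By Hoeffding's inequality \cite{Hoeffding},
their average deviates from this mean by more than $\gamma$ with
probability at most $2\exp(-2\gamma^2T)$. So b) fails with probability
at most
$$
2mn\exp\Bigl(-\frac{2m}{25q^2n^2}\Bigr).
$$
Finally, by \ref{scale} c) again, c) fails with probability at most
$T\varepsilon=m^{-16C-1}$. For large $m$ these three bounds add up to
at most $m^{-8C}$. We may therefore fix $\omega$ and the $h_\tau$ so
that the proportion of near pairs which are not good is at most
$m^{-8C}$.

\medskip
\textbf{Step 4. On good pairs, $F'$ decides incidence.}
\medskip

Let $(Q_1,L)$ and $(Q_2,L)$ be good, with $F'(Q_1,L)=F'(Q_2,L)$. We
show that $I_{k'}(Q_1,L)=I_{k'}(Q_2,L)$. One can then define functions
$\Phi'_L$ which make no error on good pairs, and the proof will be
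complete.

For $Q\in\{Q_1,Q_2\}$ and $s\in S$, put
$$
U_s(Q)=\{(\tau,t)\in\Omega\mid P_\tau(Q)+t\in A_s(\ell)\}.
$$
Initial segments of $M$ are totally ordered by inclusion. So the
inclusions between the sets $D_s(P_\tau(Q)+t,\ell)$ define a total
preorder on $\Omega$, for which $U_s(Q)$ is upward closed. This
preorder is recorded in $F'(Q,L)$, hence is the same for $Q_1$ and
$Q_2$. It follows that one of the sets $U_s(Q_1)$, $U_s(Q_2)$ contains
the other.

Write $\ell=(a,b)$ and $x=x_Q+h_\tau$. Since $(P_\tau(Q),\ell)$ is a
near pair and $Z_k$ is a group, one has
$$
P_\tau(Q)+Z_k=(x,ax+b)+Z_k,
$$
whether or not $Q$ lies on $L$. Therefore
$$
\frac{|U_s(Q)|}{qT}=\frac1T\sum_\tau g_{\ell,s}(x_Q+h_\tau).
$$
By a) and b), this number is within $2\gamma$ of
$g^{(i)}_{\ell,s}(x_Q)=g^{(i)}_{\ell,s}(x_0)$, which does not depend
on $Q$. Being nested, the sets $U_s(Q_1)$ and $U_s(Q_2)$ thus differ
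in at most $4\gamma qT$ elements. Over all $s\in S$, this makes at most
$4\gamma qTmn=\frac45T$ elements of $\Omega$. So there is $\tau$ such
that $(\tau,0)$ is not among them.

For this $\tau$, the points $P_\tau(Q_1)$ and $P_\tau(Q_2)$ belong to
the same sets $A_s(\ell)$. They also give the same values
$B_r(\cdot,\ell)$, as these are recorded in $F'$. By ($*$) we get
$F(P_\tau(Q_1),\ell)=F(P_\tau(Q_2),\ell)$. By c) it follows that
$I_k(P_\tau(Q_1),\ell)=I_k(P_\tau(Q_2),\ell)$, and \ref{scale} a)
gives $I_{k'}(Q_1,L)=I_{k'}(Q_2,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One has $C_d<3\cdot16^d$. So, for large $k$, the integer
$m=\lfloor k^c\rfloor$ satisfies $m\geq m_0$ and $k\geq m^{C_d}$. An
expression of $I_k$ as a Boolean combination of at most $m$
$E$-matrices would give an $(m,0)$-description by $\{E\}$,
contradicting Theorem \ref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signrank}]
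Let $d$ be the sign-rank. There are $f:\cP_k\to\RR^d$ and
$v:\cL_k\to\RR^d$ such that $\langle f(P),v(\ell)\rangle$ is positive
if $P\in\ell$ and negative otherwise. As in Sarkaria's proof of
Tverberg's theorem \cite{Sarkaria}, we pass to the space
$$
V=\Bigl\{(w_t)_{t\in\ZZ/p\ZZ}\in(\RR^d)^p\ \Big|\ \sum_tw_t=0\Bigr\},
$$
of dimension $D=d(p-1)$, with $\rho$ the shift
$(w_t)_t\mapsto(w_{t+1})_t$. Put
$$
\bar f(P)=\frac1p\sum_{t\in\ZZ/p\ZZ}f(P+t\pi^{k-1}),\qquad
u(P)=\bigl(f(P+t\pi^{k-1})-\bar f(P)\bigr)_t .
$$
If $P$ lies on $\ell$, then its other translates do not. So the linear
form $(w_t)_t\mapsto\langle w_0,v(\ell)\rangle$ is positive on
$u(\ell)$. Hence $(\cP_k,u)$ is a system, of weight at least
$16^{-D}$. If $k>12D$, we can apply Proposition \ref{weight} $2D$
times and get a system of weight at least $1$, which is impossible.
Thus $k\leq12d(p-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
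Completing $\cO$ does not change the rings $\cO_k$, so we suppose
$\cO$ complete.

For a) we choose a lattice adapted to $\mu$. It plays the role of the
isotropic position of \cite{Forster}. Let $\tilde\mu$ be the measure
on $\cO^2$ which lifts $\mu$ and is a multiple of Haar measure on each
class modulo $\pi^k$. Its density is at most $q^{2k}$. We view it as a
measure on the vectors $z=(1,x,y)\in K^3$. For a lattice
$\Lambda\subset K^3$, let $h_\Lambda(z)$ be the least integer $h$ with
$\pi^hz\in\Lambda$, and let $\bar z$ be the (nonzero) class of
$\pi^hz$ in $\Lambda/\pi\Lambda$. Put
$$
\Psi(\Lambda)=\int h_\Lambda\,d\tilde\mu-\tfrac13\ord\det\Lambda .
$$

This function is bounded below. Indeed, there is a basis
$e_1,e_2,e_3$ of $\cO^3$ such that
$\Lambda=\bigoplus_i\pi^{n_i}\cO e_i$. If $z_i$ are the coordinates of
$z$ in this basis, then
$$
h_\Lambda(z)=\max_i\,(n_i-\ord z_i)\geq\tfrac13\sum_i(n_i-\ord z_i).
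$$
Each $z_i$ is an affine function of $(x,y)$ with coefficients in
$\cO$, one of which is a unit. So the set where $\ord z_i\geq n$ has
Haar measure at most $q^{-n}$, and we get $\Psi(\Lambda)\geq-q^{2k}$.

Let $0<\varepsilon<1/3$ and fix $\Lambda$ with
$\Psi(\Lambda)\leq\inf\Psi+\varepsilon$. Let $H$ be a plane in
$\Lambda/\pi\Lambda$, and let $\Lambda_H$ be its preimage in
$\Lambda$. Passing from $\Lambda$ to $\Lambda_H$ increases $\ord\det$
by one. It increases $h_\Lambda(z)$ by one if $\bar z\notin H$, and
leaves it unchanged otherwise. Therefore
$$
\tilde\mu\{z\mid\bar z\notin H\}\geq\tfrac13-\varepsilon
\quad\text{for every }H.
$$

Lift each line $\ell=(a,b)$ to the linear form $\lambda_\ell$ on $K^3$
with $\lambda_\ell(1,x,y)=y-ax-b$, and define $h'(\ell)$ by
$\pi^{h'(\ell)}\lambda_\ell(\Lambda)=\cO$. The reduction of
$\pi^{h'(\ell)}\lambda_\ell$ has as kernel one of the $q^2+q+1$ planes
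of $\Lambda/\pi\Lambda$. Choose $H$ such that the set $Y_0$ of lines
with kernel $H$ has measure at least $1/(q^2+q+1)$, and put
$X_0=\{z\mid\bar z\notin H\}$. On $X_0\times Y_0$ one has
$\ord\lambda_\ell(z)=-h_\Lambda(z)-h'(\ell)$, so that incidence means
$$
h_\Lambda(z)+h'(\ell)\leq-k .
$$
Let $h_0$ and $h_0'$ be medians of $h_\Lambda$ on $X_0$ and of $h'$ on
$Y_0$. If $h_0+h_0'\leq-k$, keep the parts of $X_0$ and $Y_0$ where
$h_\Lambda\leq h_0$ and $h'\leq h_0'$. Otherwise keep the parts where
$h_\Lambda\geq h_0$ and $h'\geq h_0'$. After reduction modulo $\pi^k$
we obtain a monochromatic rectangle of measure at least
$(\frac13-\varepsilon)/(4(q^2+q+1))$. There are only finitely many
rectangles, so a) follows by letting $\varepsilon$ tend to zero.

For b) we adapt the linear independence argument of R\'onyai, Babai
and Ganapathy \cite{RBG}. Consider the polynomials
$$
g_{ij}=\pi\,c^2\,(y_i-a_jx_i-b_j)^2,\qquad1\leq i,j\leq n,
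$$
of degree $6$ in the $4n+1$ variables $c,x_i,y_i,a_j,b_j$. Identify a
matrix with the set $\Sigma$ of positions of its zeros. For each
$\Sigma$ which occurs, lift a configuration giving $\Sigma$ and put
$c=\pi^{-k}$. This gives a point $w_\Sigma\in K^{4n+1}$ at which
$\ord g_{ij}$ is negative for $(i,j)\in\Sigma$, and positive or
infinite otherwise. Put $g_\Sigma=\prod_{(i,j)\in\Sigma}g_{ij}$. Then
$\ord g_{\Sigma'}(w_\Sigma)>\ord g_\Sigma(w_\Sigma)$ for
$\Sigma'\neq\Sigma$. So the matrix with entries
$g_{\Sigma'}(w_\Sigma)/g_\Sigma(w_\Sigma)$ is the identity modulo
$\pi$, and the $g_\Sigma$ are linearly independent over $K$. As they
have degree at most $6n^2$, the bound follows.
\end{proof}

\subsection*{Other valued fields}

Example \ref{exreal} and Theorem \ref{main} are the two sides of a
general dichotomy. Let $K_1$ be a field with a non-trivial valuation,
of any rank, and with valuation ring $\cO_{K_1}$. Write
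$\mathcal I(K_1)$ for the family of finite submatrices of the relation
$$
y-ax-b\in\cO_{K_1}
$$
between $(x,y)\in K_1^2$ and $(a,b)\in K_1^2$.

\begin{prop}\label{valued}
If the residue characteristic of $K_1$ is zero, then all matrices in
$\mathcal I(K_1)$ have sign-rank at most $9$. If it is positive, then
their sign-rank is unbounded, and there is no definable set $E$ such
that they are all $E$-matrices.
\end{prop}

\begin{proof}
Suppose first that the residue characteristic is $p>0$. If $K_1$ has
characteristic zero, put $K=\QQ$ and $\pi=p$. Otherwise take for $\pi$
a nonzero element of the maximal ideal and put $K=\FF_p(\pi)$. In both
cases $\cO=K\cap\cO_{K_1}$ is a discrete valuation ring with
uniformizer $\pi$ and residue field $\FF_p$. Lift points and lines of
level $k$ to $\cO^2$, and send them to $(\pi^{-k}x,\pi^{-k}y)$ and
$(a,\pi^{-k}b)$. This shows that $I_k$ belongs to $\mathcal I(K_1)$,
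and Theorems \ref{main} and \ref{signrank} apply.

Suppose now that the residue characteristic is zero. We may replace
$K_1$ by its algebraic closure, with an extension of the valuation.
That a given matrix belongs to $\mathcal I(K_1)$ is a first order
statement, and the theory of algebraically closed, non-trivially
valued fields of residue characteristic zero is complete
\cite{Robinson}. So we may take for $K_1$ the field of convergent
Puiseux series over $\CC$. Given finitely many points and lines,
choose $\eta>0$ such that each of the series $y-ax-b$ which has
negative order has order less than $-\eta$. Evaluate all series at a
small enough real number $\tau>0$. The matrix is then given by the
sign of
$$
\tau^{-2\eta}-|y-ax-b|^2 ,
$$
where $x,y,a,b$ are now complex numbers. For fixed $(a,b)$ this is a
real linear combination of nine functions of $(x,y)$, namely $1$,
$|x|^2$, $|y|^2$ and the real and imaginary parts of $x$, $y$ and
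$x\bar y$.
\end{proof}

\end{document}
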